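\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\I}{^{\mathrm{I}}}
\newcommand{\II}{^{\mathrm{II}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem*{theoremA}{Theorem 1a}
\newtheorem*{theoremB}{Theorem 1b}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title{Merging of opinions: a proof with two bets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This note gives a short proof of Vovk's game-theoretic theorem on merging of
  opinions, for arbitrary observation spaces, for all $\alpha$-divergences with
  $|\alpha|<1$, and without assuming absolute continuity. The harder half of the
  theorem is obtained by dividing the initial capital equally between two
  explicit bets. It needs no truncation, no stopping rules, and no limit
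  theorems of probability, and it yields an inequality valid at every finite
  time.
\end{abstract}

\section{Introduction}

The mathematical study of agreement between successful forecasters has two
classical sources: \citet{BD} for forecasts of the whole future, and
\citet{Kakutani} for forecasts of the next observation. We are concerned with the
second kind (for a recent treatment of the first, see \citealt{V23}). Kakutani's
criterion of absolute continuity was extended to dependent observations by
\citet{KLS}, whose proof rests on a description of the convergence set of a
submartingale with bounded increments. \citet{Pukelsheim} removed the assumption
of local absolute continuity.

A version for individual sequences was found by \citet{V87} in the theory of
algorithmic randomness, and \citet{Fujiwara} extended it from the Hellinger
distance to $\alpha$-divergences; see \citet{HWZ} for later developments. The
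game-theoretic version, which needs neither computability nor a probability
measure on the set of plays, is the main result of \citet{V07}. Related
quantitative results can be found in \citet[Sect.~10.7]{SV19}.

Vovk's theorem has two halves. The first says that two successful forecasters
must agree. It already has a short proof, which we reproduce with a change of
normalization. The second says that a forecaster who agrees with a successful
one is successful too. The only earlier proof of this half in full generality
that we know is in \citet[Sect.~4]{V07}, and is adapted from
\citet[Theorem VII.6.4]{Shiryaev}. It truncates the log-likelihood ratio,
controls the truncated sums by results on martingales and submartingales, and
removes the truncation by the Borel--Cantelli--L\'evy lemma. Two analytic lemmas
connect these steps with the $\alpha$-divergence.

We replace those five lemmas (Lemmas 4--8 of that paper) by one application of
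Taylor's formula and the pricing of two bets. The first bet is the square root of
the rival gambler's bet, damped where the forecasts disagree. The second is a bet
on the amount of damping. If the total damping is finite, the first bet inherits
the rival's success; if it is infinite, the second bet succeeds by itself.

\section{Agreement as criterion of success}

The setting and the two theorems of this section are those of \citet{V07}. Fix a
measurable space $\Omega$. All sets and functions on $\Omega$ are assumed
measurable, and $0\cdot\infty:=0$.

\medskip
\noindent\textsc{Competitive testing protocol}

\noindent Two Sceptics start with capital $\K\I_0=\K\II_0=1$. In round
$n=1,2,\dots$:
\begin{enumerate}
\item Forecasters I and II choose probability measures $P\I_n$ and $P\II_n$ on
  $\Omega$.
\item Sceptic II chooses $f\II_n:\Omega\to[0,\infty]$ with
  $\int f\II_n\dd P\II_n=1$.
\item Sceptic I chooses $f\I_n:\Omega\to[0,\infty]$ with
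  $\int f\I_n\dd P\I_n=1$.
\item Reality chooses $\omega_n\in\Omega$, and the capitals become
  $\K\I_n:=\K\I_{n-1}f\I_n(\omega_n)$ and
  $\K\II_n:=\K\II_{n-1}f\II_n(\omega_n)$.
\end{enumerate}

Each player sees all earlier moves. A Sceptic \emph{becomes infinitely rich} if
his capital tends to $\infty$. Forecaster II is \emph{timid} on a given play if
$P\I_n\ll P\II_n$ for all $n$.

To compare the forecasts, put $Q_n:=(P\I_n+P\II_n)/2$ and write
\[
  \frac{\mathrm{d}P\I_n}{\mathrm{d}Q_n}=1+u_n,
  \qquad
  \frac{\mathrm{d}P\II_n}{\mathrm{d}Q_n}=1-u_n,
\]
where $u_n:\Omega\to[-1,1]$ and $\int u_n\dd Q_n=0$. A version of $u_n$ is fixed
before the Sceptics move. For $\alpha\in(-1,1)$ set $s:=(1+\alpha)/2$ and
$t:=(1-\alpha)/2$, so that $s+t=1$ and $1/(st)=4/(1-\alpha^2)$. The
\emph{$\alpha$-divergence} $D^{(\alpha)}(P\I_n\parallel P\II_n)$ is
\begin{equation}\label{eq:divergence}
  D_n:=\frac{1-H_n}{st},
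  \qquad\text{where}\quad
  H_n:=\int(1+u_n)^t(1-u_n)^s\dd Q_n.
\end{equation}
It is nonnegative (see Lemma~\ref{lem:taylor}). We write
$S_N:=\sum_{n=1}^N D_n$ for $N\le\infty$.

\begin{theoremA}
  For each $\alpha\in(-1,1)$, the following hold in the competitive testing
  protocol.
  \begin{enumerate}
  \item Acting together, the Sceptics can ensure that at least one of them
    becomes infinitely rich on every play where $S_\infty=\infty$ and
    Forecaster II is timid.
  \item Acting alone, Sceptic I can ensure that he becomes infinitely rich on
    every play where $S_\infty<\infty$, Forecaster II is timid, and Sceptic II
    becomes infinitely rich.
  \end{enumerate}
\end{theoremA}

The general form of the theorem dispenses with timidity. In the \emph{modified
protocol}, Reality announces an \emph{exceptional pair} $(E\I_n,E\II_n)$ right
after the Forecasters' moves. This means that $P\I_n(E\I_n)=P\II_n(E\II_n)=0$ and
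that $P\I_n$ and $P\II_n$ have the same null sets outside
$E_n:=E\I_n\cup E\II_n$. Agreement is now expressed by
\begin{equation}\label{eq:agree}
  S_\infty<\infty
  \quad\text{and}\quad
  \omega_n\notin E_n\text{ for all }n.
\end{equation}

\begin{theoremB}
  For each $\alpha\in(-1,1)$, the following hold in the modified protocol.
  \begin{enumerate}
  \item Acting together, the Sceptics can ensure that at least one of them
    becomes infinitely rich on every play where \eqref{eq:agree} fails.
  \item Acting alone, Sceptic I can ensure that he becomes infinitely rich on
    every play where \eqref{eq:agree} holds and Sceptic II becomes infinitely
    rich.
  \end{enumerate}
\end{theoremB}

\subsection{Dividing capital between accounts}

Consider either Sceptic and omit the superscripts. An \emph{account} for him is a
process $X_N=\prod_{n=1}^N g_n(\omega_n)$, $N\ge0$, where
$g_n:\Omega\to[0,\infty]$ is determined by the moves preceding his $n$th move and
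$\int g_n\dd P_n\le1$. The following facts are standard (cf.\
\citealt[Chapter 3]{SV01}, and \citealt[Lemmas 1 and 3]{V07}). The second is
needed only for Part 1 of the theorems.

\begin{lemma}\label{lem:accounts}
  \textup{(a)} Given at most countably many accounts $X^k$ and weights $w_k>0$
  with sum $1$, Sceptic can ensure $\K_N\ge\sum_k w_kX^k_N$ for all $N$.

  \textup{(b)} Given an account $X$, Sceptic can ensure that he becomes
  infinitely rich whenever $\sup_N X_N=\infty$.
\end{lemma}

\begin{proof}
  (a) Add a constant to each $g^k_n$ to make its integral $1$; this can only
  increase the accounts. While $0<\K_{n-1}<\infty$, play
  $f_n:=\sum_k w_kX^k_{n-1}g^k_n/\K_{n-1}$. By induction, this is legal and gives
  $\K_n=\sum_k w_kX^k_n$. If the capital reaches $\infty$, or reaches $0$ (in
  which case all accounts vanish forever), play $1$ from then on.

  (b) For $k\ge1$, take $w_k:=2^{-k}$ and let $X^k$ be $X$ stopped as soon as it
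  is at least $2^k$. If $\sup_N X_N=\infty$, each term $w_kX^k_N$ is eventually
  at least $1$.
\end{proof}

\section{Non-asymptotic bounds}

The disagreement between the forecasts at the actual observation is measured by
\[
  v_n:=u_n(\omega_n)^2\in[0,1].
\]

\begin{proposition}\label{prop:main}
  Let $\alpha\in(-1,1)$. In either protocol, and for any choice of the versions
  $u_n$:
  \begin{enumerate}
  \item Sceptics I and II have accounts $X\I$ and $X\II$, respectively, such
    that
    \[
      (X\I_N)^{1/s}(X\II_N)^{1/t}=e^{S_N}
    \]
    as long as $v_1,\dots,v_N<1$. At the first $N$ with $v_N=1$, if any, one of
    these accounts is infinite.
  \item Sceptic I can ensure that, for all $N$,
    \begin{equation}\label{eq:main}
      \K\I_N\ge\frac{e^{-2S_N}}{2}
      \left(
        \sqrt{\K\II_N\prod_{n=1}^N(1-v_n)}
        \;+\;
        \prod_{n=1}^N(1+v_n)
      \right).
    \end{equation}
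  \end{enumerate}
\end{proposition}

Both proofs concern a single round, so we omit the index $n$.

\subsection{Proof of Part 1 of Proposition \ref{prop:main}}

Up to normalization, we use the bets of \citet[Sect.~3.1]{V07}, who follows
\citet{V87} and \citet{Fujiwara}:
\[
  g\I:=e^{stD}\left(\frac{1-u}{1+u}\right)^{s},
  \qquad
  g\II:=e^{stD}\left(\frac{1+u}{1-u}\right)^{t},
\]
with $2/0:=\infty$. They define accounts because, by \eqref{eq:divergence},
\[
  \int g\I\dd P\I=\int g\II\dd P\II=e^{stD}(1-stD)\le1.
\]
Where $|u|<1$, both are positive and finite, and
$(g\I)^{1/s}(g\II)^{1/t}=e^D$. Where $|u|=1$, one of them is infinite. \qed

\subsection{Proof of Part 2 of Proposition \ref{prop:main}}

The integral $\int u^2\dd Q$ is, up to a constant factor, the triangular
discrimination between the forecasts. Comparisons of the following kind are well
known; for the Hellinger case see \citet{Topsoe}.

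\begin{lemma}\label{lem:taylor}
  $\int u^2\dd Q\le D$.
\end{lemma}

\begin{proof}
  For $|x|<1$, the function $\phi(x):=(1+x)^t(1-x)^s$ satisfies
  \[
    \phi''(x)=-\frac{4st}{(1-x^2)(1+x)^s(1-x)^t}\le-2st,
  \]
  the denominator being at most $2^s2^t=2$. By Taylor's formula and continuity,
  $\phi(x)\le1+(t-s)x-stx^2$ on $[-1,1]$. Substituting $u$ for $x$ and
  integrating gives $H\le1-st\int u^2\dd Q$.
\end{proof}

Sceptic I bets on the two payoffs
\[
  a:=\sqrt{(1-u^2)f\II},
  \qquad
  b:=1+u^2.
\]
Each costs at most $1+2D$. Indeed, using $\sqrt{xy}\le(x+y)/2$, $\int u\dd Q=0$,
$u^3\le u^2$, and Lemma~\ref{lem:taylor}, we find
\begin{align*}
  \int a\dd P\I
  &=\int\sqrt{(1-u)f\II\cdot(1+u)^3}\dd Q\\
  &\le\frac12\int f\II\dd P\II+\frac12\int(1+3u+3u^2+u^3)\dd Q
  \le1+2D,\\[1ex]
  \int b\dd P\I
  &=\int(1+u+u^2+u^3)\dd Q
  \le1+2D.
\end{align*}
Since $1+2D\le e^{2D}$, the functions $e^{-2D}a$ and $e^{-2D}b$ define two
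accounts. Their average is the right-hand side of \eqref{eq:main}, and
Lemma~\ref{lem:accounts}(a) applies. \qed

\begin{remark*}
  Without the factor $1-u^2$, the same estimate for the price of $\sqrt{f\II}$
  involves $\int(1+u)^2/(1-u)\dd Q$, that is, the $\chi^2$ distance. The
  resulting bound is essentially that of \citet{V87} and of
  \citet[Theorem 2, with $\alpha=-3$]{V07}, the closest predecessor of
  \eqref{eq:main}. But the $\chi^2$ distance is not controlled by $D$. The
  purpose of the factor $1-u^2$ is to cancel the denominator $1-u$ while
  differing from $1$ only in the second order. The account built from $b$ is the
  familiar product supermartingale for testing the convergence of a nonnegative
  series.
\end{remark*}

\section{Proof of Theorems 1a and 1b}

\begin{proof}[Proof of Theorem 1b]
  We may choose $u_n$ so that $\{|u_n|=1\}=E_n$. Indeed, for any version these
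  two sets differ by a $Q_n$-null set. On the one hand, $u_n=-1$ almost
  everywhere on $E\I_n$ and $u_n=1$ almost everywhere on $E\II_n$. On the other,
  each of $\{u_n=-1\}\setminus E_n$ and $\{u_n=1\}\setminus E_n$ is null for one
  forecast, and hence for both. With this choice, \eqref{eq:agree} says that
  $S_\infty<\infty$ and $v_n<1$ for all $n$.

  \emph{Part 1.} If \eqref{eq:agree} fails, one of the accounts $X\I$, $X\II$ of
  Proposition~\ref{prop:main} has infinite supremum. So it suffices for each
  Sceptic to apply Lemma~\ref{lem:accounts}(b) to his account.

  \emph{Part 2.} Let Sceptic I ensure \eqref{eq:main}, and suppose that
  \eqref{eq:agree} holds and $\K\II_N\to\infty$. The factor $e^{-2S_N}$ is
  bounded away from $0$. If $\sum_n v_n=\infty$, the second term in
  \eqref{eq:main} tends to $\infty$. If $\sum_n v_n<\infty$, then
  $\prod_n(1-v_n)>0$ because all $v_n<1$, and the first term tends to $\infty$.
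\end{proof}

\begin{proof}[Proof of Theorem 1a]
  Take any versions $u_n$. The argument above proves Part 1, and it proves Part 2
  on the plays where all $v_n<1$. To cover the other plays, note that
  $\{|u_n|=1\}$ is $P\I_n$-null in each round with $P\I_n\ll P\II_n$. In such
  rounds Sceptic I can raise the payoff $b$ to $\infty$ on this set at no cost.
  As $b\ge1$ always, a single $v_n=1$ on a play with timid Forecaster II then
  makes the second account infinite forever.
\end{proof}

\begin{remark*}
  \citet[end of Sect.~4]{V07} asks whether Part 2 of these theorems admits a
  lower bound on the growth of $\K\I_N$ in terms of $\K\II_N$ and $S_N$.
  Inequality \eqref{eq:main} is such a bound, except that it also involves the
  $v_n$. Some additional quantity is unavoidable. Let $\Omega=\{0,1\}$,
  $\delta\in(0,1)$, $P\I_n\{1\}=\delta^n$, and
  $P\II_n\{1\}=\epsilon_n\in(0,\delta^n]$. Let Sceptic II stake everything on $1$
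  and let $\omega_n=1$, for all $n$. Forecaster II is timid and
  $H_n\ge1-\delta^n$, so $S_\infty\le\delta/(st(1-\delta))$. Whatever Sceptic I
  does, $\K\I_N\le\delta^{-N(N+1)/2}$, whereas
  $\K\II_N=1/(\epsilon_1\cdots\epsilon_N)$ can grow arbitrarily fast. Hence there
  are no $c>0$ and $F$ with $\lim_{x\to\infty}F(x)=\infty$ for which Sceptic I
  can ensure $\K\I_N\ge F(\K\II_N)$, even from some $N$ on, on all plays with
  timid Forecaster II and $S_\infty\le c$.
\end{remark*}

\end{document}
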